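\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,mathtools,enumitem}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\def\Z{\mathbf{Z}}
\def\R{\mathbf{R}}
\def\C{\mathbf{C}}
\def\F{\mathbf{F}}
\def\E{\mathbf{E}}
\def\P{\mathbf{P}}
\def\eps{\varepsilon}
\newcommand{\ent}[1]{\mathbf{H}[#1]}
\numberwithin{equation}{section}

\begin{document}

\title{Sumsets and additive energy of sets of squares}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every set $A$ of $n$ perfect squares has additive energy
$O(n^3e^{-c\sqrt{\log n}})$, and hence that $|A+A|\gg ne^{c\sqrt{\log n}}$,
however large the elements of $A$ may be. This is the bound which the
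polynomial Freiman--Ruzsa conjecture over $\Z$ would give, and up to the value
of $c$ it is the best that can be deduced from estimates for squares in
arithmetic progressions. We also obtain a power saving whenever
$\max A\leq\exp(n^{1/2-\eps})$. The main argument applies an entropy
minimization to the large spectrum of $A$.
\end{abstract}
\maketitle

\section{Introduction}

How much additive structure can a finite set of perfect squares have? Write
\[
 E(A)\coloneqq\#\{(a_1,a_2,a_3,a_4)\in A^4:a_1+a_2=a_3+a_4\}
\]
for the additive energy of a set $A$, so that $|A+A|\geq|A|^4/E(A)$ by
Cauchy--Schwarz. For a set $A$ of $n$ squares, Chang conjectured that
$E(A)\leq n^{2+o(1)}$ and Ruzsa that $|A+A|\geq n^{2-o(1)}$; see
\cite{chang,cg}. Even the bound $|A+A|\geq n^{1+c}$ is open.

We do not settle these conjectures. Our main result is the following
estimate, which is uniform in the size of the squares.

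\begin{theorem}\label{main}
There is an absolute constant $c>0$ such that every set $A$ of $n\geq1$
perfect squares satisfies
\[
 E(A)\ll n^3e^{-c\sqrt{\log n}}
 \qquad\text{and}\qquad
 |A+A|\gg ne^{c\sqrt{\log n}}.
\]
\end{theorem}

Power savings are known under the Bombieri--Lang conjecture
\cite{cg,shk-sol}. The unconditional results combine a version of Freiman's
theorem with the fact that squares are sparse in arithmetic progressions. In
this way Chang \cite{chang} saved a power of $\log n$ over the trivial bound
(see also \cite{hegyvari}), and Sanders \cite{sanders,sanders2} saved
$\exp((\log n)^{c})$. Raghavan \cite{raghavan} has proved a version of
Freiman's theorem for sets of doubling $K$ in which the dimension and the
logarithmic losses are $O(\log K\log\log K)$, and he points out that it can be
used in these arguments. Doing so saves
$\exp(c\sqrt{\log n}/\log\log n)$. The polynomial Freiman--Ruzsa conjecture
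over $\Z$, which remains open, would remove the $\log\log n$.
Theorem~\ref{main} removes it unconditionally.

This is as far as information about progressions can go. In
Appendix~\ref{behrend-app} we note that there are sets of $n$ integers with
$|A+A|\leq ne^{O(\sqrt{\log n})}$ which have $O(\sqrt N)$ elements in every
progression of length $N$, as Rudin conjectured for the squares.

If the squares are not too large, one can do much better. The divisor bound
gives a power saving when $\max A\leq n^{c\log\log n}$, and our second result
extends this range to $\max A\leq\exp(n^{1/2-\eps})$.

\begin{theorem}\label{height}
Let $A\subseteq\{1,\dots,H\}$ be a set of $n\geq2$ perfect squares. Then
\[
 E(A)\ll n^{5/2}\log H
 \qquad\text{and}\qquad
 |A+A|\gg n^{3/2}/\log H.
\]
\end{theorem}

This is a short application of the square sieve, and is proved in
Appendix~\ref{sieve-app}.

The only fact about squares needed for Theorem~\ref{main} is the theorem of
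Bombieri, Granville and Pintz \cite{bgp} that an arithmetic progression of $N$
integers contains $O(N^{2/3}\log^{O(1)}(2N))$ squares, uniformly in the
progression. (Bombieri and Zannier \cite{bz} lowered the exponent to
$3/5+o(1)$.) We use it in the form
\begin{equation}\label{bgp}
 \#\{x\in P:x\text{ is a square}\}\ll|P|^{3/4}
\end{equation}
for every arithmetic progression $P\subseteq\Z$. To exploit \eqref{bgp}, it is
enough to find a single long progression on which $A$ has polynomial density.

\begin{proposition}\label{line}
There is an absolute constant $C$ with the following property. Let $K\geq3$,
let $N\geq K$ be an integer, and let $A\subseteq\Z$ be a finite set with
\[
 E(A)\geq|A|^3/K\qquad\text{and}\qquad|A|\geq N^{C\log K}.
\]
Then there is an arithmetic progression $P\subseteq\Z$ with $|P|=N$ and
$|A\cap P|\geq K^{-C}N$.
\end{proposition}

We prove this on the Fourier side. The large spectrum of $A$ contains a set
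$B$ of small doubling, and the task is to find a character which is nearly
constant on a proportion $K^{-O(1)}$ of $B$. The advantage of this formulation
is that it treats two kinds of loss differently. Passing to a subset of $B$
costs density on $P$, so we can afford to lose only $K^{O(1)}$ in this way.
Growth of the iterated sums of $B$ affects only the required size of $A$, and
here we can afford $K^{O(\log K)}$.

The method of minimizing a penalized entropic distance, due to Gowers, Green,
Manners and Tao \cite{ggmt,ggmt2} and adapted to general abelian groups by
Raghavan \cite{raghavan}, meets both requirements. It supplies many characters,
each of which sends most of a large piece of $B$ into an arc of length $1/3$.
These serve as real coordinates on that piece. We then use the following
``weak'' polynomial Freiman--Ruzsa theorem to show that only $O(\log K)$ of the
coordinates are independent, and finish with the pigeonhole principle.

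\begin{theorem}[{\cite[Theorem 1.3]{ggmt}, using \cite{gmt}}]\label{weak-pfr}
Let $V\subseteq\Z^D$ be finite and non-empty, with $|V+V|\leq K|V|$ for some
$K\geq2$. Then there is a set $V'\subseteq V$ with $|V'|\geq K^{-O(1)}|V|$
whose affine span in $\R^D$ has dimension $O(\log K)$.
\end{theorem}

\subsection{Notation and terminology}
All constants implied by $O(\cdot)$, $\ll$ and $\gg$ are absolute, and
logarithms are natural. We write $e(\theta)\coloneqq e^{2\pi i\theta}$, and
$\|\theta\|$ for the distance from $\theta$ to the nearest integer. For a prime
$p$ and $f\colon\F_p\to\C$ we set
\[
 \widehat f(\xi)\coloneqq\sum_{x\in\F_p}f(x)e(-x\xi/p),
 \qquad\text{so that}\qquad
 \sum_\xi|\widehat f(\xi)|^2=p\sum_x|f(x)|^2.
\]
Random variables take finitely many values. We write $\ent{X}$ for Shannon
entropy, $\ent{X|Y}$ for conditional entropy, and $U_B$ for a random variable
distributed uniformly on $B$. The facts about entropy that we need are listed
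in Appendix~\ref{entropy-app}.

\section{Reduction to a statement about characters}

Proposition~\ref{line} will be deduced from the following result, in the
spirit of the rectification theorems of Green and Ruzsa \cite{gr}.

\begin{proposition}\label{arc}
There is an absolute constant $C$ with the following property. Let $p$ be
prime, let $N\geq K\geq3$, and let $B\subseteq\F_p$ be a non-empty set with
\[
 |B+B|\leq K|B|\qquad\text{and}\qquad|B|\leq pN^{-C\log K}.
\]
Then there are $t\in\F_p\setminus\{0\}$ and $B'\subseteq B$, with
$|B'|\geq K^{-C}|B|$, such that
\[
 \|t(b-b')/p\|\leq\frac1{10N}\qquad\text{for all }b,b'\in B'.
\]
\end{proposition}

The entropic input to this proposition is as follows.

\begin{proposition}\label{growth}
Let $B$ be a finite non-empty subset of an abelian group, with
$|B+B|\leq e^k|B|$. Then there is a $B$-valued random variable $X$ such that
\begin{equation}\label{large-entropy}
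 \ent{X}\geq\log|B|-24k
\end{equation}
and, whenever $m$ is a power of two,
\begin{equation}\label{slow-growth}
 \ent{U_B+X_1+\dots+X_m}\leq\log|B|+24km^{1/4}.
\end{equation}
Here the $X_i$ are copies of $X$, and all the summands are independent.
\end{proposition}

Before turning to these propositions, we check that they lead to the main
theorem.

\begin{proof}[Proof of Theorem~\ref{main} assuming Proposition~\ref{line}]
Put $K\coloneqq\max(3,n^3/E(A))$. Let $C\geq1$ be as in
Proposition~\ref{line}, let $C'\geq1$ be an admissible constant in \eqref{bgp},
and take $N\coloneqq\lceil(2C'K^C)^4\rceil$. Then
$K^{-C}N>C'N^{3/4}$, so no progression of length $N$ contains $K^{-C}N$
squares. By Proposition~\ref{line}, we must have
\[
 \log n<C\log K\log N\ll\log^2K.
\]
Thus $K\geq e^{c\sqrt{\log n}}$. Since $E(A)\leq n^3$, we have
$K\leq3n^3/E(A)$, and the bound on $E(A)$ follows. The bound on $|A+A|$
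follows by Cauchy--Schwarz.
\end{proof}

\begin{remark}
The same proof applies to any set of integers having at most $MN^{1-\delta}$
elements in each progression of length $N$. The constants then depend on $M$
and $\delta$.
\end{remark}

It remains to deduce Proposition~\ref{line} from Proposition~\ref{arc}
(Section~\ref{spectrum-sec}), to prove Proposition~\ref{growth}
(Section~\ref{growth-sec}), and to prove Proposition~\ref{arc}
(Section~\ref{main-sec}).

\section{Relating progressions and the large spectrum}\label{spectrum-sec}

We first transfer additive structure from a set to its large spectrum. The
lower bound for the energy of the spectrum in this proof is due to Shkredov
\cite{shkredov}.

\begin{lemma}\label{spectrum}
Let $A\subseteq\F_p$ have size $n\geq1$, and suppose that $E(A)\geq n^3/K$ with
$K\geq3$. Then there is a set $B\subseteq\F_p$ such that
\begin{enumerate}[label=\textup{(\roman*)}]
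 \item $|\widehat{1_A}(\xi)|^2\geq n^2/(2K)$ for all $\xi\in B$;
 \item $K^{-O(1)}p/n\leq|B|\leq2Kp/n$;
 \item $|B+B|\leq K^{O(1)}|B|$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\Gamma$ be the set of all $\xi$ satisfying the inequality in (i). We have
\[
 \sum_\xi|\widehat{1_A}(\xi)|^2=pn,\qquad
 \sum_\xi|\widehat{1_A}(\xi)|^4=pE(A)\geq pn^3/K.
\]
The first identity gives $|\Gamma|\leq2Kp/n$. It also shows that the terms
with $\xi\notin\Gamma$ contribute at most $pn^3/(2K)$ to the second sum. Each
of the other terms is at most $n^4$, so $|\Gamma|\geq p/(2Kn)$.

Choose $c_\xi$ of modulus one with
$c_\xi\widehat{1_A}(\xi)=|\widehat{1_A}(\xi)|$. By H\"older's inequality,
\[
 \frac{n|\Gamma|}{\sqrt{2K}}
 \leq\sum_{a\in A}\sum_{\xi\in\Gamma}c_\xi e(-a\xi/p)
 \leq n^{3/4}\biggl(\sum_{x\in\F_p}
   \Bigl|\sum_{\xi\in\Gamma}c_\xi e(-x\xi/p)\Bigr|^4\biggr)^{1/4}.
\]
The sum over $x$ is at most $pE(\Gamma)$, and therefore
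\[
 E(\Gamma)\geq\frac{n|\Gamma|^4}{4K^2p}\geq\frac{|\Gamma|^3}{8K^3}.
\]
The Balog--Szemer\'edi--Gowers theorem \cite[Section 2.5]{tao-vu} states that a
set $\Gamma$ with $E(\Gamma)\geq|\Gamma|^3/L$, $L\geq2$, has a subset $B$ with
$|B|\geq L^{-O(1)}|\Gamma|$ and $|B+B|\leq L^{O(1)}|B|$. Applying it with
$L=8K^3$ gives the lemma.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{line} assuming Proposition~\ref{arc}]
Write $n=|A|$. Translate $A$ so that it lies in $\{1,\dots,H\}$ for some $H$,
choose a prime $p>2NH$, and regard $A$ as a subset of $\F_p$. Let $B$ be as in
Lemma~\ref{spectrum}, and let $C_0\geq1$ be an admissible exponent in part
(iii).

If the constant in Proposition~\ref{line} is large enough, the upper bound in
part (ii) allows us to apply Proposition~\ref{arc} with $K^{C_0}$ and $N^{C_0}$
in place of $K$ and $N$. We obtain $t\neq0$ and $B'\subseteq B$ with
$|B'|\geq K^{-O(1)}p/n$, such that $\|t(b-b')/p\|\leq1/(10N)$ for all
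$b,b'\in B'$.

Fix $b_0\in B'$ and define
\[
 g(x)\coloneqq\sum_{j=0}^{N-1}1_A(x+jt)e(-jtb_0/p).
\]
Then
\[
 \widehat g(\xi)=\widehat{1_A}(\xi)\sum_{j=0}^{N-1}e(jt(\xi-b_0)/p).
\]
For $\xi\in B'$, every term of the last sum has real part at least
$\cos(\pi/5)>1/2$. Hence
\[
 \sum_x|g(x)|^2\geq\frac{|B'|}p\cdot\frac{n^2}{2K}\cdot\frac{N^2}4
 \geq K^{-O(1)}nN^2.
\]
On the other hand $\sum_x|g(x)|\leq nN$, so there is an $x$ with
$|g(x)|\geq K^{-O(1)}N$. For this $x$, the set
\[
 J\coloneqq\{0\leq j<N:x+jt\in A\}
\]
has size at least $K^{-O(1)}N$.

Finally we return to $\Z$. For $j\in J$, let $a_j\in A$ be the integer
congruent to $x+jt$ modulo $p$. These integers are distinct, since $t\neq0$ and
$N<p$. If $|J|=1$ there is nothing more to prove, so fix distinct
$j_0,j_1\in J$. For each $j\in J$, the integer
\[
 (j_1-j_0)(a_j-a_{j_0})-(j-j_0)(a_{j_1}-a_{j_0})
\]
is divisible by $p$ and has absolute value less than $2NH$, so it is zero.
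Thus $a_j=a_{j_0}+(j-j_0)u/v$ for fixed coprime integers $u\neq0$ and $v\geq1$.
It follows that $v$ divides $j-j_0$. The integers $(j-j_0)/v$ lie among $N$
consecutive integers, so the $a_j$ lie in a progression of length $N$ and
common difference $u$.
\end{proof}

\section{Iterated sums of a minimizer}\label{growth-sec}

In this section we prove Proposition~\ref{growth}. The argument is a variant
of \cite[Section 3]{raghavan}, and rests on the fibring inequality of
\cite{gmt,ggmt}. Conditioning one summand on successively longer sums, so that
the costs telescope, also occurs in \cite[Sections 4 and 5]{ggmt2}. In
\cite{raghavan} the penalty parameter is about $1/\log k$. We keep it constant,
which permits faster growth in \eqref{slow-growth} but loses only $O(k)$ in
\eqref{large-entropy}.

Set $\eta\coloneqq1/24$. For independent $B$-valued random variables $X$ and
$Y$, define
\[
 \tau[X;Y]\coloneqq
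 \bigl(\ent{X+Y}-\tfrac12\ent X-\tfrac12\ent Y\bigr)
 +\eta\bigl(2\log|B|-\ent X-\ent Y\bigr).
\]
This is a continuous function of the two distributions, so we may fix a pair
$(X,Y)$ minimizing it. Let $X_1,X_2,\dots$ and $Y_1,Y_2,\dots$ be jointly
independent copies of $X$ and $Y$, and put
\begin{gather*}
 S_m\coloneqq X_1+\dots+X_m,\qquad T_m\coloneqq Y_1+\dots+Y_m,\\
 x_m\coloneqq\ent{S_m},\qquad y_m\coloneqq\ent{T_m},\qquad
 z_m\coloneqq\ent{S_m+T_m},\\
 d_m\coloneqq z_m-\tfrac12(x_m+y_m),\qquad
 s_m\coloneqq(x_m-x_1)+(y_m-y_1).
\end{gather*}
By \eqref{monotone}, the quantities $d_m$, $x_m-x_1$ and $y_m-y_1$ are
non-negative. Comparison with two uniform variables gives $\tau[X;Y]\leq k$.
Since $x_1,y_1\leq\log|B|$, we deduce that
\begin{equation}\label{initial}
 d_1\leq k\qquad\text{and}\qquad\log|B|-x_1\leq24k.
\end{equation}

\begin{lemma}\label{fibres}
For every $m\geq1$ we have $d_m\leq k+\eta s_m$.
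\end{lemma}

\begin{proof}
The variable $S_{m+1}+T_{m+1}$ is the sum of $X_1+Y_1$ and an independent copy
of $S_m+T_m$. By the chain rule,
\begin{align}
 z_1+z_m-z_{m+1}&=\ent{X_1+Y_1\,|\,S_{m+1}+T_{m+1}}\nonumber\\
 &\geq\ent{X_1+Y_1\,|\,S_{m+1},T_{m+1}}.\label{fibring}
\end{align}
In the same way,
\[
 \ent{X_1|S_{m+1}}=x_1+x_m-x_{m+1},\qquad
 \ent{Y_1|T_{m+1}}=y_1+y_m-y_{m+1}.
\]
Conditioned on any value of $(S_{m+1},T_{m+1})$, the variables $X_1$ and $Y_1$
are independent and $B$-valued, so their value of $\tau$ is at least
$\tau[X;Y]$. Averaging this inequality gives
\[
 \ent{X_1+Y_1\,|\,S_{m+1},T_{m+1}}\geq z_1-(\tfrac12+\eta)(s_{m+1}-s_m).
\]
Together with \eqref{fibring}, this shows that
\[
 z_{m+1}-z_m\leq(\tfrac12+\eta)(s_{m+1}-s_m).
\]
Summing, we find that $z_m-z_1\leq(\frac12+\eta)s_m$, that is,
$d_m\leq d_1+\eta s_m$. Now use \eqref{initial}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{growth}]
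The bound \eqref{large-entropy} is part of \eqref{initial}. Let $S'_m$ be a
further independent copy of $S_m$. By \eqref{monotone} and \eqref{kv},
\[
 x_{2m}\leq\ent{S_m+T_m+S'_m}\leq2z_m-y_m=x_m+2d_m.
\]
Similarly $y_{2m}\leq y_m+2d_m$. Adding these and using Lemma~\ref{fibres}, we
obtain $s_{2m}\leq\frac76s_m+4k$, or equivalently
\[
 s_{2m}+24k\leq\tfrac76(s_m+24k).
\]
Since $s_1=0$ and $\frac76<2^{1/4}$, it follows that
$s_m\leq24k(m^{1/4}-1)$ whenever $m$ is a power of two. Finally, $U_B+X_1$
takes values in $B+B$, so \eqref{kv} gives
\[
 \ent{U_B+S_m}\leq\ent{U_B+X_1}+x_m-x_1\leq\log|B|+k+s_m.
\]
This implies \eqref{slow-growth}.
\end{proof}

\section{The main argument}\label{main-sec}

We now prove Proposition~\ref{arc}. Throughout this section,
$B\subseteq\F_p$ is a non-empty set with $|B+B|\leq K|B|$, where $K\geq3$, and
$k\coloneqq\log K$. We let $R$ be an integer, to be chosen at the end, such
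that
\begin{equation}\label{R-conditions}
 R\geq k^2\qquad\text{and}\qquad|B|\leq e^{-137R}p.
\end{equation}
It is important that no implied constant below depends on $R$.

\subsection{Constructing coordinates}
The first step is to turn slow growth into a supply of very large Fourier
coefficients. Parseval's identity is used for this purpose in
\cite{gr,sanders2,raghavan}.

\begin{lemma}\label{coordinates}
There are $t_1,\dots,t_R\in\F_p$ whose $2^R$ subset sums are distinct, and
$\alpha_1,\dots,\alpha_R\in\R$, such that the set
\[
 B_1\coloneqq\{b\in B:\|t_ib/p-\alpha_i\|\leq\tfrac16
 \text{ for }i=1,\dots,R\}
\]
has size at least $K^{-50}|B|$.
\end{lemma}

\begin{proof}
Let $X$ be as in Proposition~\ref{growth}, and let $\mu$ and $\nu$ be the mass
functions of $X$ and $U_B$. Let $m$ be the least power of two with
$m\geq(100kR)^{4/3}$, and put
\[
 \eps\coloneqq\frac1{4R},\qquad D\coloneqq24km^{1/4}.
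\]
Then $\eps m\geq25km^{1/4}\geq D+1$. Also, since $m\leq2(100kR)^{4/3}$ and
$k^2\leq R$, we have $D\leq135k^{4/3}R^{1/3}\leq135R$.

By Parseval's identity, \eqref{collision} and \eqref{slow-growth},
\[
 \sum_t|\widehat\nu(t)|^2|\widehat\mu(t)|^{2m}\geq e^{-D}\frac p{|B|}.
\]
Let $\Lambda\coloneqq\{t:|\widehat\mu(t)|^2\geq1-\eps\}$. The terms with
$t\notin\Lambda$ contribute at most
\[
 e^{-\eps m}\sum_t|\widehat\nu(t)|^2=e^{-\eps m}\frac p{|B|}
 \leq\frac12e^{-D}\frac p{|B|}.
\]
Each of the other terms is at most $1$. Hence, by \eqref{R-conditions},
\[
 |\Lambda|\geq\frac12e^{-D}\frac p{|B|}\geq\frac12e^{2R}\geq3^R.
\]
We can therefore choose $t_1,\dots,t_R\in\Lambda$ in turn so that no $t_i$ is a
combination of its predecessors with coefficients in $\{-1,0,1\}$. The subset
sums of the $t_i$ are then distinct.

Choose $\alpha_i$ so that $\E\,e(t_iX/p)=|\widehat\mu(t_i)|e(\alpha_i)$. Then
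\[
 \E\,|e(t_iX/p)-e(\alpha_i)|^2=2-2|\widehat\mu(t_i)|\leq2\eps.
\]
Since $|e(\theta)-1|>1$ whenever $\|\theta\|>\frac16$, Markov's inequality and
the union bound give $\P(X\notin B_1)\leq2\eps R=\frac12$. Conditioning on
whether $X\in B_1$, we deduce that
\[
 \ent X\leq\log2+\tfrac12\log|B_1|+\tfrac12\log|B|.
\]
By \eqref{large-entropy}, this gives
$|B_1|\geq\frac14K^{-48}|B|\geq K^{-50}|B|$.
\end{proof}

Define $\phi\colon B_1\to[-\frac16,\frac16]^R$ by the congruences
\begin{equation}\label{phi}
 \phi(b)_i\equiv t_ib/p-\alpha_i\pmod1.
\end{equation}
If $b_1+b_2=b_3+b_4$, then $\phi(b_1)+\phi(b_2)-\phi(b_3)-\phi(b_4)$ is an
integer vector with entries of absolute value at most $\frac23$. Thus
\begin{equation}\label{freiman}
 b_1+b_2=b_3+b_4\quad\Longrightarrow\quad
 \phi(b_1)+\phi(b_2)=\phi(b_3)+\phi(b_4).
\end{equation}

\begin{lemma}\label{low-rank}
There is a set $B'\subseteq B_1$ with $|B'|\geq K^{-O(1)}|B|$ such that the
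vectors $\phi(b)-\phi(b')$, for $b,b'\in B'$, span a subspace of $\R^R$ of
dimension $O(k)$.
\end{lemma}

\begin{proof}
The map $\phi$ need not be injective, so we begin by discarding its small
fibres. Put $L\coloneqq K^{51}$, so that $|B_1+B_1|\leq L|B_1|$. For
$v\in\phi(B_1)$ write $F_v\coloneqq\phi^{-1}(v)$. By \eqref{freiman}, the sets
$F_v+F_w$ and $F_{v'}+F_{w'}$ are disjoint whenever $v+w\neq v'+w'$.

Let $F_{v_0}$ be a largest fibre, and let $M$ be its size. The sets
$F_{v_0}+F_v$ are disjoint and have at least $M$ elements each, so
\[
 M|\phi(B_1)|\leq L|B_1|.
\]
Let $V\coloneqq\{v:|F_v|\geq M/(2L)\}$. By the last inequality, the fibres over
points outside $V$ contain at most half of $B_1$. Hence
$|V|\geq|B_1|/(2M)$. Choosing one representation of each element of $V+V$ and
using disjointness again, we get
\[
 \frac M{2L}|V+V|\leq L|B_1|\leq2LM|V|.
\]
Therefore $|V+V|\leq4L^2|V|$.

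The subgroup of $\R^R$ generated by $V$ is finitely generated and
torsion-free, so it is the image of an injective homomorphism
$\iota\colon\Z^r\to\R^R$ for some $r$. Apply Theorem~\ref{weak-pfr} to
$\iota^{-1}(V)$. As $\iota$ extends to a linear map $\R^r\to\R^R$, which cannot
increase dimension, we obtain $V'\subseteq V$ with $|V'|\geq K^{-O(1)}|V|$
whose affine span in $\R^R$ has dimension $O(k)$. Now take
$B'\coloneqq\phi^{-1}(V')$, and note that
\[
 |B'|\geq\frac M{2L}|V'|\geq K^{-O(1)}|B|.\qedhere
\]
\end{proof}

\subsection{Finding the character}
Let $B'$ be as in Lemma~\ref{low-rank}, and let $W\leq\R^R$ be the subspace
described there. Its dimension $d$ is at most $C_1k$, for an absolute constant
$C_1$. We now choose
\[
 R\coloneqq\lceil C_2k\log N\rceil,
\]
where $C_2\geq1$ is an absolute constant with
$C_2\log2>C_1(3+\log(42C_2))$. Since $N\geq K$, we have $R\geq k^2$. The other
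condition in \eqref{R-conditions} follows from the hypothesis of
Proposition~\ref{arc}, provided that the constant $C$ there is large enough.
Moreover $R\leq2C_2N^2$ and $\log N\geq1$, so
$\log(21NR)\leq(3+\log(42C_2))\log N$. Consequently
\begin{equation}\label{count}
 2^R>(21NR)^d.
\end{equation}

Let $\pi$ be the orthogonal projection from $\R^R$ onto $W$, and put
$\rho\coloneqq1/(10N\sqrt R)$. The points $\pi(u)$, for $u\in\{0,1\}^R$, lie in
the ball of radius $\sqrt R$ in $W$. By comparing volumes, a subset of this
ball whose points are more than $\rho$ apart has size at most
\[
 (1+2\sqrt R/\rho)^d\leq(21NR)^d.
\]
By \eqref{count}, there are distinct $u,u'\in\{0,1\}^R$ with
$|\pi(u-u')|\leq\rho$. Set
\[
 t\coloneqq\sum_{i=1}^R(u_i-u'_i)t_i.
\]
This is non-zero because the subset sums of the $t_i$ are distinct. For
$b,b'\in B'$ we have $\phi(b)-\phi(b')\in W$, and so \eqref{phi} gives
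\[
 \frac{t(b-b')}p\equiv\langle u-u',\phi(b)-\phi(b')\rangle
 =\langle\pi(u-u'),\phi(b)-\phi(b')\rangle\pmod1.
\]
The last inner product has absolute value at most $\rho\sqrt R=1/(10N)$. This
proves Proposition~\ref{arc}, and with it Proposition~\ref{line} and
Theorem~\ref{main}.

\appendix

\section{Entropy inequalities}\label{entropy-app}

We use the chain rule $\ent{X,Y}=\ent Y+\ent{X|Y}$, the fact that further
conditioning does not increase entropy, and the bound $\ent X\leq\log|B|$ for a
$B$-valued random variable $X$. We also use the following standard
inequalities. The second is due to Kaimanovich and Vershik and to Madiman; see
\cite[Appendix A]{ggmt2} for references.

\begin{lemma}
Let $X,Y,Z$ be independent random variables in an abelian group. Then
\begin{gather}
 \ent{X+Y}\geq\max(\ent X,\ent Y),\label{monotone}\\
 \ent{X+Y+Z}\leq\ent{X+Y}+\ent{Y+Z}-\ent Y,\label{kv}\\
 \sum_x\P(X=x)^2\geq e^{-\ent X}.\label{collision}
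\end{gather}
\end{lemma}

\begin{proof}
For \eqref{monotone}, note that $\ent{X+Y}\geq\ent{X+Y|Y}=\ent X$, and use
symmetry. For \eqref{kv}, apply the chain rule to the two ends of
\[
 \ent{X|X+Y+Z}\geq\ent{X|X+Y,Z}=\ent{X|X+Y}.
\]
Finally, \eqref{collision} is Jensen's inequality for the logarithm.
\end{proof}

\section{Squares of bounded size}\label{sieve-app}

Here we prove Theorem~\ref{height}. We use Heath-Brown's square sieve
\cite{hb}, and count congruent pairs as in Gallagher's larger sieve
\cite{gallagher}.

Let $Q\coloneqq C\sqrt n\log H$ for a large absolute constant $C$, and let
$\mathcal P$ be the set of primes in $(Q,2Q]$. Thus
$|\mathcal P|\gg Q/\log Q$. A non-zero integer of absolute value at most $H$ has
at most $w\coloneqq\log H/\log Q$ prime factors in $\mathcal P$, and
$w\leq|\mathcal P|/2$ if $C$ is large. Since every $a\in A$ is a square, it
follows that
\[
 \sum_{p\in\mathcal P}\Bigl(\frac ap\Bigr)\geq\frac{|\mathcal P|}2.
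\]
Let $X_1,X_2,X_3$ be independent and uniform on $A$, and put
$Y\coloneqq X_1+X_2-X_3$. Then
\begin{equation}\label{sieve}
 \frac{E(A)}{n^3}=\P(Y\in A)
 \leq\frac4{|\mathcal P|^2}\,
   \E\biggl(\sum_{p\in\mathcal P}\Bigl(\frac Yp\Bigr)\biggr)^2
 \leq\frac4{|\mathcal P|}+\frac4{|\mathcal P|^2}
   \sum_{p\neq q}\Bigl|\E\Bigl(\frac Y{pq}\Bigr)\Bigr|.
\end{equation}

For distinct $p,q\in\mathcal P$, the Jacobi symbol modulo $pq$ is a primitive
character, and its Gauss sum has modulus $\sqrt{pq}$. Expanding it in additive
characters, we obtain
\begin{align*}
 \Bigl|\E\Bigl(\frac Y{pq}\Bigr)\Bigr|
 &\leq\frac1{\sqrt{pq}}\sum_{\xi\bmod pq}
   \Bigl|\E\,e\Bigl(\frac{\xi X_1}{pq}\Bigr)\Bigr|^3\\
 &\leq\frac1{\sqrt{pq}}\sum_{\xi\bmod pq}
   \Bigl|\E\,e\Bigl(\frac{\xi X_1}{pq}\Bigr)\Bigr|^2
 =\sqrt{pq}\;\P(X_1\equiv X_2\bmod pq).
\end{align*}
Treating the event $X_1=X_2$ separately, we have
\[
 \sum_{p\neq q}\P(X_1\equiv X_2\bmod pq)\leq\frac{|\mathcal P|^2}n+w^2.
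\]
Substituting these estimates into \eqref{sieve}, and noting that
$\sqrt{pq}\leq2Q$ and $\log Q\ll\log H$, we conclude that
\[
 \frac{E(A)}{n^3}\ll\frac{\log Q}Q+\frac Qn+\frac{\log^2H}Q
 \ll\frac{\log H}{\sqrt n}.
\]
This is the bound on $E(A)$, and the bound on $|A+A|$ follows by
Cauchy--Schwarz.

\section{Sets that are sparse in every progression}\label{behrend-app}

Behrend's construction \cite{behrend} shows that the shape of the bound in
Theorem~\ref{main} cannot be improved by strengthening \eqref{bgp} alone.

Let $d$ be large and let $M\coloneqq2^d$. Some sphere centred at the origin
meets $\{1,\dots,M\}^d$ in a set $S$ of size $n\geq M^{d-2}/d$. Take an integer
$Q>6n^2M$, and let $A$ be the image of $S$ under the map
$x\mapsto\sum_ix_iQ^i$. Then $|A|=n$ and
\[
 |A+A|\leq(2M)^d\leq d\,8^dn\leq ne^{O(\sqrt{\log n})}.
\]
Suppose that three distinct elements of $A$, coming from $x,y,z\in S$, occupy
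positions $j_1,j_2,j_3$ in a progression of length $N\leq n^2$. The vector
\[
 v\coloneqq(j_2-j_3)x+(j_3-j_1)y+(j_1-j_2)z
\]
then satisfies $\sum_iv_iQ^i=0$ and $|v_i|\leq3NM<Q/2$, so $v=0$. This makes
$x,y,z$ collinear, which is impossible for distinct points of a sphere. For
$N>n^2$, on the other hand, we have $|A|<\sqrt N$. Thus, for every $N$, the set
$A$ has at most $\max(2,\sqrt N)$ elements in each progression of length $N$.

\end{document}
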